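\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Optimal waiting times]{Discontinuous solutions of Hamilton-Jacobi equations and measure-valued solutions of scalar conservation laws: Optimal waiting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be bounded and Lipschitz continuous. We prove that the positive jumps of viscosity solutions of $U_t+H(U_x)=0$, and the positive Dirac masses of solutions of $u_t+[H(u)]_x=0$, always disappear in finite time if and only if $H$ is not constant near $+\infty$. This was conjectured by Bertsch, Smarrazzo, Terracina and Tesei. For every $H$ we determine the optimal bound for the waiting time in terms of the local size of the data; it is attained by a periodic array of Dirac masses. After this time $U_x$ is locally bounded from above. The estimates hold for continuous $H$, and pass to limit solutions with arbitrary Radon measures as data.
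\end{abstract}

\maketitle

\section{Introduction}

Assume that
\[
H\in W^{1,\infty}(\R). \tag{$H_1$}
\]
We study the singularities of solutions of the two Cauchy problems
\[
U_t+H(U_x)=0\ \text{ in }\R\times\R^+,\qquad U(\cdot,0)=U_0, \tag{$HJ$}
\]
\[
u_t+[H(u)]_x=0\ \text{ in }\R\times\R^+,\qquad u(\cdot,0)=u_0. \tag{$CL$}
\]

For superlinear powers $H$, a nonnegative initial measure in $(CL)$ becomes a function at once \cite{LP}. For bounded $H$ singular parts can survive, as observed by Demengel and Serre \cite{DS}. Bertsch, Smarrazzo, Terracina and Tesei proved well-posedness of $(CL)$ for data whose singular part is a finite sum of Dirac masses \cite{B2}, and of $(HJ)$ for data with finitely many jumps \cite{B3}. In \cite{B4} they showed that $u=U_x$ if $u_0=U_0'$. Hence a jump of $U_0$ at $x_j$ and the corresponding Dirac mass have the same \emph{waiting time} $\tau_j\in(0,\infty]$.

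Consider a positive jump; negative ones are symmetric. It can last forever if $H$ is constant on a half-line $(c,\infty)$. The Introduction of \cite{B4} conjectures that $\tau_j<\infty$ for every other $H$. Theorems 4.4, 4.5 and 4.7 of that paper confirm this in each of the following cases:
\begin{itemize}
\item[-] $H$ has no limit at $+\infty$;
\item[-] $U_0$ grows at most linearly;
\item[-] $U_0$ is locally of bounded variation without Cantor part, $H$ has a limit $H^+$ at $+\infty$, and either $H-H^+$ eventually has a strict sign, or $H'$ tends to zero at a rate controlled by $|H-H^+|$.
\end{itemize}
These results do not cover, for instance, $H(\xi)=\sin(\xi^2)/\xi$ with superlinear data.

We prove the conjecture (Theorem \ref{conj}), together with an optimal quantitative form of it (Theorem \ref{main}). Set
\[
\omega(\lambda):=\sup_{\xi\ge\lambda}H(\xi)-\inf_{\xi\ge\lambda}H(\xi).
\]
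Suppose that, for some $k\in\R$ and $J,\gamma>0$,
\[
U_0(x)-U_0(y)\le J+k(x-y)\quad\text{if } x_0-\gamma<y<x<x_0+\gamma. \tag{$A$}
\]
Every locally bounded $U_0$ satisfies such a condition. If $\omega(k+J/\gamma)>0$, the longest possible life of a positive jump at $x_0$ under condition $(A)$ is a number $\Theta$ with
\begin{equation}\label{bounds}
\max_{0\le s\le J}\frac{J-s}{\omega(k+s/\gamma)}\ \le\ \Theta\ \le\ \int_0^J\frac{ds}{\omega(k+s/\gamma)}\,.
\end{equation}
The value $\Theta$ is attained when $u_0$ is the constant $k$ plus Dirac masses of size $J$ at mutual distance $\gamma$.

Not only jumps disappear: for $t>\Theta$ the slope of $U$ is bounded from above near $x_0$. If $H$ is not constant on any half-line, solutions of $(HJ)$ therefore become Lipschitz continuous on each compact set in finite time (Corollary \ref{lip}). Likewise, solutions of $(CL)$ obtained by mollifying an arbitrary Radon measure become locally bounded (Corollary \ref{meas}). Boundedness after a waiting time was obtained in \cite{B1} for nonnegative finite measures under a convexity or concavity condition on $H$. In the same setting, that paper relates positive waiting times to the boundedness of $H(\xi)-c\xi$ for some $c$. Theorem \ref{unb} shows, for every continuous $H$, that the slope estimate holds instantaneously if there is no such $c$.

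The proof starts from the barrier effect of \cite{B3}: a jump splits the equation into two singular Neumann problems. In \cite{B4} one of the two sides is compared with an affine function or with a solution on a bounded interval. When $H$ oscillates, a bounded interval need not give a useful estimate for either side separately. We compare \emph{both} sides with the \emph{same} solution in an interval of length $\gamma$. The two estimates then add up to the total mass which has entered that interval, and this mass tends to infinity. To treat steep slopes as well as jumps, we follow a steep point backward in time. This step is related in spirit to lap-number arguments \cite{Mat} and to Marconi's length estimate for bounded entropy solutions \cite{Mar}.

Sections \ref{not} and \ref{prel} contain notation, definitions and the known facts which we use. The results are stated in Section \ref{res} and proved in Sections \ref{cellsec}--\ref{unbsec}.

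\section{Notation}\label{not}

We write $[z]_\pm:=\max\{\pm z,0\}$, and $\osc_E f:=\sup_Ef-\inf_Ef$. The characteristic function of $E$ is $\chi_E$.

Let $\Omega$ be an open interval and $0<T\le\infty$. We call $U:\Omega\times[0,T)\to\R$ \emph{regulated} if
\begin{itemize}
\item[-] each $U(\cdot,t)$ is right continuous and has finite left limits;
\item[-] $t\mapsto U(\cdot,t)$ is continuous in the supremum norm on compact subsets of $\Omega$.
\end{itemize}
Right continuity is only a normalization. A regulated function is locally bounded. Its upper and lower semicontinuous envelopes are
\[
U^*(x,t)=\max\{U(x^-,t),U(x,t)\},\qquad U_*(x,t)=\min\{U(x^-,t),U(x,t)\},
\]
and they coincide with the essential envelopes used in \cite{B3,B4}. We set
\[
U_0:=U(\cdot,0),\qquad J_t(x):=U(x,t)-U(x^-,t).
\]

\section{Definitions and preliminary results}\label{prel}

\subsection{Hamilton-Jacobi equation}
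Let $H\in C(\R)$ and $E\subseteq\R^2$. An upper semicontinuous function $w$ is a \emph{subsolution in $E$} if $\zeta_t+H(\zeta_x)\le0$ at every local maximum point of $w-\zeta$ relative to $E$, for all $\zeta\in C^1$. Lower semicontinuous \emph{supersolutions} are defined by minimum points and the opposite inequality.

\begin{definition}
A regulated function $U$ is a \emph{regulated solution} in $\Omega\times[0,T)$ if $U^*$ is a subsolution and $U_*$ is a supersolution in $\Omega\times(0,T)$.
\end{definition}

We use the classical comparison principle in the following form (see \cite[Section 8]{CIL}; the final time is included by continuity).

\begin{lem}\label{mp}
Let $R=[\alpha,\beta]\times[s,t]$. Let $w$ be upper and $z$ lower semicontinuous in $R$, both continuous with respect to time. If $w$ is a subsolution and $z$ a supersolution in the interior of $R$, then $\max_R(w-z)$ is attained on the bottom or on a lateral side of $R$.
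\end{lem}

If $H$ is bounded, a regulated solution satisfies, for $s<t$,
\begin{equation}\label{time}
U^*(x,t)\le U^*(x,s)+\|H\|_\infty(t-s),\qquad U_*(x,t)\ge U_*(x,s)-\|H\|_\infty(t-s).
\end{equation}
To obtain the first inequality, apply Lemma \ref{mp} in a narrow rectangle around $x$ to the supersolution
$(y,\tau)\mapsto U^*(x,s)+\ep+\|H\|_\infty(\tau-s)+B(y-x)^2$ with $B$ large. The second is symmetric.

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{B3}}]\label{known1}
Let $(H_1)$ hold, and let $U_0$ be continuous except for finitely many jumps at $x_1,\dots,x_p$. Then $(HJ)$ has a unique viscosity solution $U$. It extends continuously to the closure of each strip cut out by the lines $x=x_j$. For each $j$ there is $\tau_j\in(0,\infty]$ such that $J_t(x_j)\ne0$ if and only if $t<\tau_j$.
\end{theorem}

In particular, this solution is regulated.

\subsection{Conservation law}
For the notion of entropy solution satisfying the compatibility condition we refer to \cite[Section 3]{B4}. We only need the following result.

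\begin{theorem}[{\cite{B2}, \cite[Theorem 4.1]{B4}}]\label{known2}
Let $(H_1)$ hold, and let $u_0$ be a signed Radon measure whose singular part is $\sum_{j=1}^pc_j\delta_{x_j}$, $p\ge0$. Then $(CL)$ has a unique entropy solution $u$ which satisfies the compatibility condition. If $U$ solves $(HJ)$ with $U_0'=u_0$, then $u=U_x$, and the singular part of $u(\cdot,t)$ is $\sum_jJ_t(x_j)\delta_{x_j}$.
\end{theorem}

\subsection{Cell problem}
Our estimates require less than $(H_1)$, namely
\[
H\in C(\R),\qquad H\text{ is bounded in }[0,\infty). \tag{$H_2$}
\]
Then $\omega$ is finite and nonincreasing, and $\omega(\lambda)=0$ exactly when $H$ is constant in $[\lambda,\infty)$.

\begin{definition}\label{celldef}
Let $(H_2)$ hold, $k\in\R$, $\gamma>0$. A function $V:[0,\gamma)\times[0,\infty)\to\R$ is a \emph{cell solution} if:
\begin{itemize}
\item[$(i)$] $V(x,0)=kx$, the function $V(x,t)-kx$ is nondecreasing and right continuous in $x$, and $V$ is Lipschitz continuous in $t$ with constant $\sup_{[k,\infty)}|H|$;
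\item[$(ii)$] $V^*=V$ is a subsolution in $[0,\gamma)\times(0,\infty)$, and $V_*(x,t)=V(x^-,t)$ is a supersolution in $(0,\gamma]\times(0,\infty)$.
\end{itemize}
Its \emph{mass function} is $m(t):=V(\gamma^-,t)-V(0,t)-k\gamma$.
\end{definition}

The boundary conditions in $(ii)$ are of state-constraint type \cite{So}. They are those of the singular Neumann problem of \cite{B3} with $V_x=+\infty$ at both ends.

\section{Results}\label{res}

\subsection{Finiteness of the waiting time}

\begin{theorem}\label{conj}
Let $(H_1)$ hold. The following statements are equivalent:
\begin{itemize}
\item[$(a)$] $H$ is not constant on any half-line $(c,\infty)$;
\item[$(b)$] for all $U_0$ as in Theorem \ref{known1}, every positive jump has a finite waiting time;
\item[$(c)$] for all $u_0$ as in Theorem \ref{known2}, every positive Dirac mass has a finite waiting time.
\end{itemize}
If $(a)$ holds, $J_0(x_j)>0$ and $(A)$ is satisfied with $x_0=x_j$, then
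\begin{equation}\label{tau}
\tau_j\le\int_0^J\frac{ds}{\omega(k+s/\gamma)}\le\frac{J}{\omega(k+J/\gamma)}\,.
\end{equation}
The same holds for negative singularities, with $H(\xi)$ replaced by $H(-\xi)$ and $U(x,t)$ by $U(-x,t)$.
\end{theorem}

One can always take $k=0$ and $J=\osc_{(x_j-\gamma,x_j+\gamma)}U_0$. Letting $\gamma\to0$ we then recover \cite[Theorem 4.4]{B4}. If $(A)$ holds for all $\gamma$ with the same $k$ and $J$, we obtain $\tau_j\le J/\omega(k)$.

\subsection{The optimal time}

\begin{prop}\label{cell}
Let $(H_2)$ hold, $k\in\R$, $\gamma>0$. There exists a cell solution whose mass function satisfies
\begin{align}
m(t_2)-m(t_1)&\ge(t_2-t_1)\,\omega\big(k+m(t_2)/\gamma\big) &&(0\le t_1<t_2),\label{mlow}\\
m(t)&\le s+t\,\omega(k+s/\gamma) &&(s,t\ge0).\label{mup}
\end{align}
\end{prop}

We shall see that all cell solutions have the same mass function (Remark \ref{uniq}). For $J>0$ we set
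\[
\Theta=\Theta(H,k,J,\gamma):=\inf\{t>0\mid m(t)\ge J\}\in(0,\infty].
\]

\begin{theorem}\label{main}
Let $(H_2)$ hold, and let $U$ be a regulated solution in $(x_0-\gamma,x_0+\gamma)\times[0,T)$ which satisfies $(A)$.
\begin{itemize}
\item[$(i)$] For all $t\in[0,T)$ we have $J_t(x_0)\le[J-m(t)]_+$.
\item[$(ii)$] Let $\omega(k+J/\gamma)>0$. Then $\Theta$ satisfies \eqref{bounds}. If $\Theta<t_1\le t_2<T$, there exist $r>0$ and $M$ such that
\begin{equation}\label{slope}
U(b,t)-U(a,t)\le M(b-a)\quad\text{for } x_0-r\le a<b\le x_0+r,\ t\in[t_1,t_2].
\end{equation}
If $U$ is bounded for $t\le t_2$, then $r$ and $M$ depend only on $H$, $k$, $J$, $\gamma$, $t_1$, $t_2$ and on a bound for the oscillation of $U$ for $t\le t_2$.
\item[$(iii)$] Both statements are sharp for all $H$, $k$, $J$, $\gamma$. The datum $kx+J\lfloor(x-x_0)/\gamma\rfloor$ satisfies $(A)$, and it has a regulated solution in $\R\times[0,\Theta)$ with $J_t(x_0)=J-m(t)>0$ for all $t<\Theta$.
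\end{itemize}
\end{theorem}

Sharpness in $(ii)$ refers to the time $\Theta$; we make no such claim for $M$. The time $\Theta$ is also attained in the class of Theorem \ref{known1} (Remark \ref{three}).

\begin{remark}
Let $\Phi(J):=J/\omega(k+J/\gamma)$. Choosing $s=J/2$ in \eqref{bounds} gives $\Phi(J/2)\le\Theta\le\Phi(J)$. So the elementary bound in \eqref{tau} is optimal for every $H$ up to a factor $2$ in $J$. If $\omega$ is constant in $[k,k+J/\gamma]$, as for $H=\sin$, the two sides of \eqref{bounds} coincide. If $\omega(k+s/\gamma)=0$ for some $s\in[0,J)$, then $\Theta=\infty$ by \eqref{mup}.
\end{remark}

\begin{remark}
Let $H(\xi)=e^{-\xi}$ for $\xi\ge0$, and $k=0$. With $d=\gamma-x$, set $V=-t$ if $t\le d$ and $V=-d-d\log(t/d)$ if $t>d$. This is a $C^1$ solution for $x<\gamma$. It is a subsolution at $x=0$ because $H$ decreases, and no test function touches it from below at $x=\gamma$. Hence it is a cell solution, and
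\[
\Theta=J\ \text{ if }J\le\gamma,\qquad \Theta=\gamma e^{J/\gamma-1}\ \text{ if }J\ge\gamma.
\]
This equals the lower bound in \eqref{bounds}.
\end{remark}

\subsection{Regularity after the waiting time}
Let $\check\omega$ be the function $\omega$ associated with $H(-\xi)$. If $H$ is bounded and not constant on any half-line, set
\[
T^*(J,\gamma):=\frac{J}{\min\{\omega(J/\gamma),\check\omega(J/\gamma)\}}<\infty .
\]

\begin{corollary}\label{lip}
Let $H\in C(\R)$ be bounded and not constant on any half-line. Let $U$ be a regulated solution in $I\times[0,\infty)$, where $I=(\alpha-\gamma,\beta+\gamma)$, and let $\osc_IU_0\le J$, $J>0$. If $T^*(J,\gamma)<t_1<t_2$, then $U$ is Lipschitz continuous in $[\alpha,\beta]\times[t_1,t_2]$, with a constant depending only on $H$, $J$, $\gamma$, $t_1$, $t_2$.
\end{corollary}

\begin{corollary}\label{meas}
Let $H$ satisfy $(H_1)$ and be not constant on any half-line. Let $u_0$ be any signed Radon measure on $\R$, and let $J>|u_0|([\alpha-\gamma,\beta+\gamma])$. Let $u$ be either the solution of Theorem \ref{known2}, when that theorem applies, or any distributional limit point of the entropy solutions whose data are mollifications of $u_0$. Then
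\[
u\in L^\infty((\alpha,\beta)\times(t_1,t_2))\quad\text{whenever } T^*(J,\gamma)<t_1<t_2.
\]
\end{corollary}

Thus Cantor parts and infinite sums of Dirac masses also disappear in finite time on compact sets.

\begin{remark}
Some restriction like regulatedness is necessary in Corollary \ref{lip}. Let $E$ and $\R\setminus E$ have positive measure in every interval. Then $\chi_E(x)-H(0)t$ is a viscosity solution in the sense of \cite{B3}, and it is nowhere continuous. For arbitrary $U_0\in L^\infty_{\rm loc}$, the corollary still applies to limits of continuous solutions with locally uniformly bounded data, since its constant is uniform.
\end{remark}

\subsection{Unbounded Hamiltonians}
If $H(\xi)-c\xi$ is bounded in $[0,\infty)$ for some $c$, Theorem \ref{main} applies in the frame moving with speed $c$. In all other cases there is no waiting time.

\begin{theorem}\label{unb}
Let $H\in C(\R)$, and let $H(\xi)-c\xi$ be unbounded in $[0,\infty)$ for every $c\in\R$. For all $K,\ell,\tau>0$ there exists $M_0$ with the following property. If $U$ is a continuous viscosity solution near $R=[x_0-3\ell,x_0+3\ell]\times[t_0-\tau,t_0]$ and $\osc_RU\le K$, then
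\[
U(b,t_0)-U(a,t_0)\le M_0(b-a)\quad\text{for }x_0-\ell\le a<b\le x_0+\ell .
\]
\end{theorem}

\section{The cell problem: proof of Proposition \ref{cell}}\label{cellsec}

Replacing $V$ by $V-kx$ and $H$ by $H(k+\cdot)$, we may assume $k=0$. Set $C:=\sup_{[0,\infty)}|H|$. We use the semidiscrete Godunov scheme with boundary values $+\infty$. The contraction and convergence arguments follow the patterns of \cite{CM} and \cite{BS}.

\subsection{Approximation}
Let $\hat H(\xi):=H([\xi]_+)$. For $p,q\in(-\infty,+\infty]$, not both infinite, set
\[
G(p,q):=\inf_{p\le\xi\le q}\hat H(\xi)\ \text{ if }p\le q,\qquad G(p,q):=\sup_{q\le\xi\le p}\hat H(\xi)\ \text{ if }p\ge q,
\]
where $\xi$ is real. The function $G$ is nondecreasing in $p$, nonincreasing in $q$, and continuous in its finite arguments. For $\lambda\ge0$,
\begin{equation}\label{cross}
p\ge\lambda\ge q\ \Rightarrow\ G(p,q)\ge H(\lambda),\qquad p\le\lambda\le q\ \Rightarrow\ G(p,q)\le H(\lambda).
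\end{equation}
Let $h=\gamma/n$. By Peano's theorem there is a global $C^1$ solution of
\[
V_j'=-F_j,\qquad F_j:=G(v_j,v_{j+1}),\qquad V_j(0)=0\qquad(0\le j\le n),
\]
where $v_j:=(V_j-V_{j-1})/h$ for $1\le j\le n$, and $v_0=v_{n+1}:=+\infty$. We have $|V_j'|\le C$ and $hv_j'=F_{j-1}-F_j$.

A \emph{block} of a subset of $\{1,\dots,n\}$ is a maximal string $\{i,\dots,i'\}$ of consecutive elements. Over a block, the sum of $hv_j'$ is $F_{i-1}-F_{i'}$. Derivatives of Lipschitz functions below are taken for a.e.\ $t$.

\smallskip
\noindent$(\alpha)$ \emph{Monotonicity.} On a block of $\{j\mid v_j<0\}$, \eqref{cross} gives $F_{i-1}\ge H(0)\ge F_{i'}$. Hence $\sum_{j=1}^n[v_j]_-$ is nonincreasing, and $v_j\ge0$.

Next let $\tilde v_j(t):=v_j(t+\sigma)$, $\sigma>0$, with fluxes $\tilde F_j$. On a block of $\{j\mid v_j>\tilde v_j\}$, the monotonicity of $G$ gives $F_{i-1}\le\tilde F_{i-1}$ and $F_{i'}\ge\tilde F_{i'}$. So $\sum_{j=1}^n[v_j-\tilde v_j]_+$ is nonincreasing, and it vanishes at $t=0$. Therefore
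\begin{equation}\label{mono}
v_j'\ge0\quad(1\le j\le n),\qquad\text{that is,}\qquad F_0\ge F_1\ge\dots\ge F_n .
\end{equation}

\smallskip
\noindent$(\beta)$ \emph{Upper estimate.} Let $\lambda\ge0$, and consider a block of $\{j\mid v_j>\lambda\}$. We have $F_{i-1}\le H(\lambda)$ if $i>1$, and $F_0\le\sup_{[\lambda,\infty)}H$ if $i=1$. Similarly $F_{i'}\ge H(\lambda)$ if $i'<n$, and $F_n\ge\inf_{[\lambda,\infty)}H$ if $i'=n$. Summing over the blocks, the derivative of $h\sum_{j=1}^n[v_j-\lambda]_+$ is at most $\omega(\lambda)$. Thus
\begin{equation}\label{dup}
V_n(t)-V_0(t)\le\lambda\gamma+t\,\omega(\lambda).
\end{equation}

\smallskip
\noindent$(\gamma)$ \emph{Lower estimate.} Fix $\Lambda>0$. Set $\omega_\Lambda(z):=\osc_{[z,\Lambda]}H$ for $z\le\Lambda$, and $\omega_\Lambda(z):=0$ for $z>\Lambda$. This function is continuous and nonincreasing. Let $\mu(t):=h\sum_{j=1}^n\min\{v_j(t),\Lambda\}$. We claim that
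\begin{equation}\label{dlow}
\mu'\ge\omega_\Lambda(\mu/\gamma).
\end{equation}
By \eqref{mono} this is clear if $\mu=\Lambda\gamma$. Otherwise there is $j_0$ with $v_{j_0}\le\mu/\gamma<\Lambda$. Let $\{i,\dots,i'\}$ be the block of $\{j\mid v_j<\Lambda\}$ which contains $j_0$. By \eqref{mono}, $\mu'\ge F_{i-1}-F_{i'}$.

Let $\lambda\in(\mu/\gamma,\Lambda]$. Since $v_{i-1}\ge\lambda>v_{j_0}$, there is $j\ge i-1$ with $v_j\ge\lambda>v_{j+1}$. Then $F_{i-1}\ge F_j\ge H(\lambda)$ by \eqref{mono} and \eqref{cross}. In the same way $F_{i'}\le H(\lambda)$. As $\lambda$ is arbitrary, \eqref{dlow} follows.

\subsection{Passage to the limit}
Let $V^n(\cdot,t)$ be the piecewise affine function with $V^n(jh,t)=V_j(t)$. It is nondecreasing in $x$ and $C$-Lipschitz in $t$. By Helly's theorem and a diagonal argument, a subsequence converges at every point of $[0,\gamma]\times[0,\infty)$. Let $V$ be the version of the limit which is right continuous in $x\in[0,\gamma)$. It satisfies Definition \ref{celldef}$(i)$, and \eqref{dup} with $\lambda=s/\gamma$ gives \eqref{mup}.

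For small $\delta>0$ set $m_{n,\delta}(t):=V^n(\gamma-\delta,t)-V^n(\delta,t)$. Since $V^n_x$ is nonnegative and nondecreasing in time,
\[
\mu(t_2)\le m_{n,\delta}(t_2)+2\delta\Lambda,\qquad
\mu(t_2)-\mu(t_1)\le m_{n,\delta}(t_2)-m_{n,\delta}(t_1)+2\delta\Lambda .
\]
Integrating \eqref{dlow} we obtain
\[
m_{n,\delta}(t_2)-m_{n,\delta}(t_1)+2\delta\Lambda\ge(t_2-t_1)\,\omega_\Lambda\big((m_{n,\delta}(t_2)+2\delta\Lambda)/\gamma\big).
\]
Letting $n\to\infty$, then $\delta\to0$, then $\Lambda\to\infty$ proves \eqref{mlow}.

It remains to check Definition \ref{celldef}$(ii)$. Let $V-\zeta$ have a local maximum at $(\bar x,\bar t)\in[0,\gamma)\times(0,\infty)$, which we may assume strict. By monotonicity in $x$,
\[
\limsup_n V^n(y_n,s_n)\le V(y,s)\quad\text{whenever }(y_n,s_n)\to(y,s),\ y<\gamma.
\]
Moreover $V^n(y_n,\bar t)\to V(\bar x,\bar t)$ for suitable grid points $y_n\to\bar x^+$. Hence $V_j(t)-\zeta(jh,t)$ has local maximum points, with respect to grid points and time, which converge to $(\bar x,\bar t)$.

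Let $p:=\zeta_x(\bar x,\bar t)$. At these points $V_j'=\zeta_t$, $v_{j+1}\le p+o(1)$ and $v_j\ge p-o(1)$; the last inequality is trivial if $j=0$. Therefore $p\ge0$ and
\[
0=V_j'+G(v_j,v_{j+1})\ge\zeta_t+G\big(p-o(1),p+o(1)\big)\to\zeta_t(\bar x,\bar t)+H(p).
\]
The proof for $V_*$ is symmetric. At the minimum points one has $0\le v_j\le p+o(1)$ and $v_{j+1}\ge p-o(1)$, the latter being trivial if $j=n$. \hfill$\square$

\section{Steep points act as barriers}

The next lemma extends the barrier effect of jumps to large finite slopes. Only the continuity of $H$ is used.

Let $U$ be a regulated solution in $\Omega\times[0,T)$. Let $0<\rho<\ell$, $[-\ell,\ell]\subset\Omega$ and $\bar t\in(0,T)$. Let $K\ge\max U^*-\min U_*$, where the extrema are taken over $[-\ell,\ell]\times[0,\bar t]$. Suppose that $M>0$ and $-\rho/2\le a<b\le\rho/2$ satisfy
\begin{equation}\label{steep}
M\rho/2>K+|H(M)|\bar t,\qquad U(b,\bar t)-U(a,\bar t)>M(b-a).
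\end{equation}
An \emph{upper barrier} is a function $\varphi\in C([-\rho,\ell]\times[0,\bar t])$ such that $\varphi$ is a supersolution in the interior, $Mx-\varphi$ is nondecreasing in $x$, and
\[
(U^*-\varphi)(\ell,t)<(U-\varphi)(b,\bar t)\quad\text{for all }t\in[0,\bar t].
\]
A \emph{lower barrier} is a function $\psi\in C([-\ell,\rho]\times[0,\bar t])$ such that $\psi$ is a subsolution in the interior, $Mx-\psi$ is nondecreasing in $x$, and
\[
(U_*-\psi)(-\ell,t)>(U-\psi)(a,\bar t)\quad\text{for all }t\in[0,\bar t].
\]
We say that $\xi\in(-\rho,\rho)$ \emph{separates at time $t$} if, for all upper barriers $\varphi$ and lower barriers $\psi$,
\begin{equation}\label{sep}
\sup_{\xi<x<\ell}(U-\varphi)(x,t)\ge(U-\varphi)(b,\bar t),\qquad
\inf_{-\ell<x<\xi}(U-\psi)(x,t)\le(U-\psi)(a,\bar t).
\end{equation}

\begin{lem}\label{seplem}
Under these assumptions, some point separates at time $0$.
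\end{lem}

\begin{proof}
Set $L(x,t):=Mx-H(M)t$ and $W:=U-L$. By \eqref{steep} we can write $W(a,\bar t)=\theta-\ep$ and $W(b,\bar t)=\theta+\ep$ with $\ep>0$. Again by \eqref{steep}, for all $t\in[0,\bar t]$,
\begin{equation}\label{far}
W^*(x,t)<\theta-\ep\ \text{ if }\rho\le x\le\ell,\qquad W_*(x,t)>\theta+\ep\ \text{ if }-\ell\le x\le-\rho .
\end{equation}
In particular $L$ is both an upper and a lower barrier. So, if $\xi$ separates at time $t$,
\begin{equation}\label{levels}
\sup_{\xi<x<\ell}W(x,t)\ge\theta+\ep,\qquad\inf_{-\ell<x<\xi}W(x,t)\le\theta-\ep .
\end{equation}
Choose $\kappa>0$ such that $|W(x,t)-W(x,s)|\le\ep/4$ for $|x|\le\ell$ and $s,t\in[0,\bar t]$, $|t-s|\le\kappa$. The point $b$ separates at time $\bar t$. The lemma therefore follows by alternating the next two steps finitely many times.

\smallskip
\noindent\emph{Step 1. If some point $\xi$ separates at time $t$, then there is such a point with}
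\begin{equation}\label{centre}
W(\xi^-,t)\le\theta\le W(\xi,t).
\end{equation}
We omit the variable $t$. Suppose first that $W(\xi)<\theta$, and let $\xi':=\inf\{x\in(\xi,\ell)\mid W(x)>\theta\}$. By \eqref{far}, \eqref{levels} and right continuity, $\xi<\xi'<\rho$. Moreover $W\le\theta$ in $(\xi,\xi')$ and $W(\xi')\ge\theta$, so $\xi'$ satisfies \eqref{centre}. Since $U-\varphi=W+(L-\varphi)$ and $L-\varphi$ is nondecreasing,
\[
(U-\varphi)(x)\le(U-\varphi)(\xi')\le\sup_{(\xi',\ell)}(U-\varphi)\quad\text{for }x\in(\xi,\xi'].
\]
Thus replacing $\xi$ by $\xi'$ does not change the supremum in \eqref{sep}, and it does not increase the infimum.

Suppose instead that $W(\xi^-)>\theta$, and let $\xi':=\sup\{x\in(-\ell,\xi)\mid W(x)<\theta\}$. Then $-\rho<\xi'<\xi$, $W\ge\theta$ in $[\xi',\xi)$, and $W(\xi'^{\,-})\le\theta$. For $x\in[\xi',\xi)$ we get
\[
(U-\psi)(x)\ge(U-\psi)(\xi'^{\,-})\ge\inf_{(-\ell,\xi')}(U-\psi).
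\]
Again $\xi'$ separates and satisfies \eqref{centre}.

\smallskip
\noindent\emph{Step 2. If $\xi$ separates at time $t>0$ and satisfies \eqref{centre}, then it separates at time $s:=[t-\kappa]_+$.}

By \eqref{centre} there is $\alpha\in(-\rho,\xi)$ such that $W^*(x,t)\le\theta+\ep/8$ for $x\in[\alpha,\xi)$. By \eqref{levels} there is $\beta\in(\xi,\ell)$ such that $W(\beta,t)\ge\theta+7\ep/8$. Let $\varphi$ be an upper barrier. By the choice of $\kappa$ and the monotonicity of $L-\varphi$,
\begin{equation}\label{gap}
(U^*-\varphi)(x,\tau)\le(U-\varphi)(\beta,\tau)-\ep/4\quad\text{for }x\in[\alpha,\xi),\ \tau\in[s,t].
\end{equation}
Let $P$ be the maximum of $U^*-\varphi$ in $[\alpha,\ell]\times[s,t]$. By \eqref{sep}, $P\ge(U-\varphi)(b,\bar t)$, so $P$ is not attained at $x=\ell$. By \eqref{gap} it is not attained at any $x<\xi$, and it exceeds $(U-\varphi)(\xi^-,s)$. Lemma \ref{mp} then shows that $P$ is attained at a point $(x,s)$ with $\xi\le x<\ell$, and that $P\le\sup_{(\xi,\ell)}(U-\varphi)(\cdot,s)$. This is the first inequality in \eqref{sep} at time $s$.

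For the second, choose $\beta'\in(\xi,\rho)$ with $W_*(\cdot,t)\ge\theta-\ep/8$ in $(\xi,\beta']$, and $\alpha'\in(-\ell,\xi)$ with $W(\alpha',t)\le\theta-7\ep/8$. The same argument applies to the minimum of $U_*-\psi$ in $[-\ell,\beta']\times[s,t]$.
\end{proof}

\section{Waiting time and regularity: Proofs}

\noindent\emph{Proof of Theorem \ref{main}.} As before we may assume $k=0$, and also $x_0=0$. Let $V$ be any cell solution, with mass function $m$. Fix $t_2\in(0,T)$ and $\sigma>0$. We claim that there exist $r,M>0$ such that
\begin{equation}\label{key}
U(b,t)-U(a,t)\le\max\{M(b-a),\,J-m(t)+\sigma\}
\end{equation}
for $-r\le a<b\le r$ and $0<t\le t_2$.

\smallskip
\noindent\emph{Choice of the constants.} By Dini's theorem there is $\delta\in(0,\gamma/4)$ such that
\begin{equation}\label{inner}
V(\gamma-2\delta,t)-V(2\delta,t)\ge m(t)-\sigma\quad\text{for }t\in[0,t_2].
\end{equation}
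Set $\rho:=\delta/2$, $r:=\delta/4$, $\ell:=\gamma-\delta/2$ and $B:=t_2\sup_{[0,\infty)}|H|$. Then $|V|\le B$ for $t\le t_2$. Let $K\ge\max U^*-\min U_*$ over $[-\ell,\ell]\times[0,t_2]$. Choose $\eta>0$ and then $M$ such that
\[
N:=\frac{\delta^2}{8\eta}>2B+K,\qquad M\ge\frac{2\gamma}\eta,\qquad \frac{M\rho}2>K+B.
\]
These constants depend on $U$ only through $K$.

\smallskip
\noindent\emph{The barriers.} Put $V_*(0,t):=V(0,t)$ and $V^*(\gamma,t):=V(\gamma^-,t)$. For $t\in[0,t_2]$ define
\begin{align*}
\varphi(x,t)&:=\min_{0\le y\le\gamma}\Big\{V_*(y,t)+\frac{(x+\delta-y)^2}{2\eta}\Big\}&&(-\rho\le x\le\ell),\\
\psi(x,t)&:=\max_{0\le y\le\gamma}\Big\{V^*(y,t)-\frac{(x+\gamma-\delta-y)^2}{2\eta}\Big\}&&(-\ell\le x\le\rho).
\end{align*}
Both functions are Lipschitz continuous, with constant at most $2\gamma/\eta\le M$ in $x$.

The minimum is not attained at $y=0$. Indeed, $z:=x+\delta\ge\delta/2$ satisfies $z^2-[z-\gamma]_+^2\ge\delta^2/4$. Since $N>2B$, the choice $y=\min\{z,\gamma\}$ gives a strictly smaller value.

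Now let $\varphi-\zeta$ have an interior local minimum at $(x,t)$, and let $y\in(0,\gamma]$ be a minimizer. Then
\[
(y',t')\mapsto V_*(y',t')-\zeta(x+y'-y,t')
\]
has a local minimum at $(y,t)$ relative to $(0,\gamma]\times(0,\infty)$. By Definition \ref{celldef}$(ii)$, $\varphi$ is a supersolution. Symmetrically, the maximum defining $\psi$ is not attained at $y=\gamma$, and $\psi$ is a subsolution.

The definitions and the monotonicity of $V$ also give
\begin{gather}
\varphi(\cdot,0)\ge0\ge\psi(\cdot,0),\qquad \varphi(\ell,t)\ge N-B,\qquad\psi(-\ell,t)\le B-N,\label{b1}\\
\varphi(x,t)\le V(2\delta,t)\le B,\qquad\psi(x,t)\ge V(\gamma-2\delta,t)\ge-B\qquad(|x|\le r).\label{b2}
\end{gather}

\smallskip
\noindent\emph{Proof of \eqref{key}.} Suppose that $U(b,\bar t)-U(a,\bar t)>M(b-a)$, with $-r\le a<b\le r$ and $0<\bar t\le t_2$. Then \eqref{steep} holds. For $t\le\bar t$, by \eqref{b1} and \eqref{b2},
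\[
(U^*-\varphi)(\ell,t)\le U(b,\bar t)+K+B-N<U(b,\bar t)-B\le(U-\varphi)(b,\bar t).
\]
Hence $\varphi$ is an upper barrier, and likewise $\psi$ is a lower barrier. Lemma \ref{seplem} yields a point $\xi$ such that
\[
U(b,\bar t)\le V(2\delta,\bar t)+\sup_{(\xi,\ell)}U_0,\qquad
U(a,\bar t)\ge V(\gamma-2\delta,\bar t)+\inf_{(-\ell,\xi)}U_0 .
\]
By $(A)$ the supremum exceeds the infimum by at most $J$. Subtracting and using \eqref{inner}, we obtain \eqref{key}.

\smallskip
\noindent$(i)$ For $t=0$ this follows from $(A)$. For $t>0$ take $b=0$ in \eqref{key}, let $a\to0^-$, and then $\sigma\to0$.

\smallskip
\noindent$(ii)$ Take the cell solution of Proposition \ref{cell}. The function $m$ is Lipschitz continuous and $m(0)=0$. By \eqref{mlow} it is nondecreasing, and $m'\ge\omega(m/\gamma)$ a.e. Since $\omega(J/\gamma)>0$, it takes the value $J$ at exactly one time, which is $\Theta$. Moreover
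\[
\Theta\le\int_0^\Theta\frac{m'(t)\,dt}{\omega(m(t)/\gamma)}=\int_0^J\frac{ds}{\omega(s/\gamma)}\,.
\]
The lower bound in \eqref{bounds} is \eqref{mup} at $t=\Theta$. Finally, \eqref{slope} is \eqref{key} with $\sigma=m(t_1)-J>0$.

\smallskip
\noindent$(iii)$ For $j\in\mathbb Z$ set
\[
U^\sharp(x,t):=V(x-j\gamma,t)+jJ\quad\text{if }j\gamma\le x<(j+1)\gamma .
\]
This function is regulated, its initial datum is $J\lfloor x/\gamma\rfloor$, and it solves the equation away from the lines $x=j\gamma$. On these lines its jump is $J-m(t)$, which is positive for $t<\Theta$. So there the upper envelope is the right limit and the lower envelope is the left limit.

A local maximum point of $(U^\sharp)^*-\zeta$ on such a line is in particular a maximum point from the right. The subsolution inequality then follows from Definition \ref{celldef}$(ii)$ at $x=0$. The supersolution inequality follows in the same way from the condition at $x=\gamma$. \hfill$\square$

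\begin{remark}\label{uniq}
Parts $(i)$ and $(iii)$ were proved for an arbitrary cell solution. Let $m$ and $\tilde m$ be two mass functions, fix $t$, and take $J$ larger than both on $[0,t]$. Applying $(i)$ with $m$ to the solution $U^\sharp$ built with $\tilde m$ gives $m(t)\le\tilde m(t)$. By symmetry $m=\tilde m$.
\end{remark}

\begin{remark}\label{three}
Let $(H_1)$ hold and $\Theta<\infty$. Consider the solution of Theorem \ref{known1} with datum
\[
U_0=kx+J\chi_{[0,\infty)}+J'\big(\chi_{[\gamma,\infty)}-\chi_{(-\infty,-\gamma)}\big),\qquad J'>2\|H\|_\infty\Theta .
\]
The traces at the jumps are $\|H\|_\infty$-Lipschitz in time by \eqref{time}, so the jumps at $\pm\gamma$ last longer than $\Theta$. As long as all three jumps persist, the solution satisfies the singular Neumann problem in $(-\gamma,0)$ and in $(0,\gamma)$. That problem has a unique solution \cite[Theorem 3.1]{B3}, so in both intervals the solution equals $V$ up to a translation and a constant. Hence $J_t(0)=J-m(t)$, and the waiting time at $0$ is exactly $\Theta$.
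\end{remark}

\noindent\emph{Proof of Theorem \ref{conj}.} Assume $(a)$, so that $\omega>0$ everywhere. The solution of Theorem \ref{known1} is regulated, and $(A)$ holds at $x_j$ for some $k,J,\gamma$. A positive jump stays positive for $t<\tau_j$, while Theorem \ref{main}$(i)$ gives $J_\Theta(x_j)\le0$. Hence $\tau_j\le\Theta$, and \eqref{bounds} yields \eqref{tau}. This proves $(b)$. By Theorem \ref{known2}, $(b)$ implies $(c)$.

If $(a)$ fails, $H$ is constant in some $[c,\infty)$. Set $U:=cx-H(c)t+\chi_{[0,\infty)}(x)$. A test function touching $U^*$ from above or $U_*$ from below at $x=0$ has $\zeta_x\ge c$ and $\zeta_t=-H(c)$. So $U$ is a solution, and $u=c+\delta_0$ violates $(c)$.

The last assertion holds because $U(-x,t)$ solves the equation with Hamiltonian $H(-\xi)$. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{lip}.} By \eqref{time}, the oscillation of $U$ in $I\times[0,t_2]$ is at most $J+2\|H\|_\infty t_2$. Apply Theorem \ref{main}$(ii)$ with $k=0$ at every $x_0\in[\alpha,\beta]$, both to $U$ and to its reflection about $x_0$. In both cases $\Theta\le T^*(J,\gamma)$. We obtain a uniform Lipschitz bound in $x$, in a neighbourhood of $[\alpha,\beta]$, for $t\in[t_1,t_2]$. There $U^*=U_*$, and \eqref{time} gives the bound in $t$. \hfill$\square$

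\medskip
\noindent\emph{Proof of Corollary \ref{meas}.} A primitive of $u_0$ has oscillation at most $J$ in $(\alpha-\gamma,\beta+\gamma)$. So do the primitives of all sufficiently fine mollifications of $u_0$. By Theorem \ref{known2} and Corollary \ref{lip}, the corresponding solutions of $(CL)$ obey a common bound in $L^\infty((\alpha,\beta)\times(t_1,t_2))$. This bound is preserved by distributional limits. Limit points exist, since by \eqref{time} the associated solutions of $(HJ)$, with data vanishing at $0$, are locally uniformly bounded. \hfill$\square$

\section{Unbounded Hamiltonians: proof of Theorem \ref{unb}}\label{unbsec}

Set $\lambda_1:=12K/\ell$. Suppose that $U(b,t_0)-U(a,t_0)>M(b-a)$ for some $M>\lambda_1$ and some $U,a,b$ as in the statement. Let $\rho:=3K/M<\ell/4$. By repeated bisection of $[a,b]$ we may assume that $d:=b-a\le\rho/2$.

Let $c:=H(M)/M$ and $s:=\min\{\tau,\ell/|c|\}$, with $s=\tau$ if $c=0$. The function
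\[
\tilde U(x,t):=U\big(a+x+c(t-s),\,t_0-s+t\big)\qquad(|x|\le\ell,\ 0\le t\le s)
\]
is a continuous solution for the Hamiltonian $\tilde H(\xi):=H(\xi)-c\xi$. Since $\tilde H(M)=0$, condition \eqref{steep} holds for $\tilde U$ at the points $0<d$ and at the time $\bar t=s$.

Let $\lambda\in[\lambda_1,M]$. Observe that $\lambda(\ell-d)>K$ and $\lambda\rho\le3K$. If $\tilde H(\lambda)\ge0$, the function $\lambda x-\tilde H(\lambda)t$ is an upper barrier, and Lemma \ref{seplem} gives
\[
\tilde U(d,s)-\lambda d+\tilde H(\lambda)s\le\tilde U(d,s)+K+\lambda\rho .
\]
If $\tilde H(\lambda)<0$, the same function is a lower barrier, and
\[
\tilde U(0,s)+\tilde H(\lambda)s\ge\tilde U(0,s)-K-\lambda\rho .
\]
In both cases $|\tilde H(\lambda)|\le6K/s$. Therefore
\begin{equation}\label{aff}
|H(\lambda)-c\lambda|\le\frac{6K}\tau+\frac{|c|\lambda_1}2\qquad\text{for }\lambda_1\le\lambda\le M .
\end{equation}
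Taking $\lambda=\lambda_1$ we find $|c|\le2\big(|H(\lambda_1)|+6K/\tau\big)/\lambda_1$, a bound independent of $M$ and $U$.

If no $M_0$ existed, \eqref{aff} would hold along a sequence $M_n\to\infty$ with $c_n\to c_\infty\in\R$. Then $H(\lambda)-c_\infty\lambda$ would be bounded in $[\lambda_1,\infty)$, contrary to the assumption. \hfill$\square$

\end{document}
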